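\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\sub}[2]{\bigskip\noindent{\it #1 #2}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainA1}{Theorem A.1}
\newtheorem*{MainA2}{Theorem A.2}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainC}{Theorem C}
\newtheorem*{MainC1}{Theorem C.1}
\newtheorem*{MainC2}{Theorem C.2}
\newtheorem*{CorD}{Corollary D}
\newtheorem*{JvdK}{Jung--van der Kulk Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Short proofs of linearity and nonlinearity for groups of
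polynomial automorphisms of $K^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathieu proved that, over an infinite field $K$, the polynomial
automorphisms of $K^2$ fixing the origin form a group which is not linear
over any commutative ring, and that in characteristic zero this already
holds for a finitely generated subgroup. He also proved that the
automorphisms tangent to the identity form a linear group. We give short
proofs of these results. In positive characteristic, the nonlinearity
comes from one determinant, computed directly over the ring.
\end{abstract}

\section*{Introduction}

Coefficient rings are commutative and unital. We say that a group is
{\it linear over} the ring $R$ when it is isomorphic to a subgroup of some
$\GL(n,R)$, and that it is {\it nonlinear} when there is no such ring.

Fix a field $K$. The group $\Aut\,K^2$ consists of the pairs of elements
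of $K[x,y]$ which are invertible for composition, and $\Aut_0\,K^2$ is the
stabilizer of the origin. To a subgroup $S$ of $\GL(2,K)$ we attach
\[
\Aut_S\,K^2=\{\phi\in\Aut_0\,K^2\mid \mathrm{d}\phi_{\bf 0}\in S\},
\]
and we write $\Aut_1\,K^2$ when $S$ is trivial. Our purpose is to give
simpler proofs of the three theorems of Mathieu's paper \cite{M1}. The
main one is

\begin{MainA}
(A.1) For every infinite field $K$, the group $\Aut_0\,K^2$ is nonlinear.

(A.2) When $\ch K=0$, it has a nonlinear finitely generated (FG) subgroup.
\end{MainA}

Cornulier \cite{Co} had shown that $\Aut\,\C^2$ is not linear over a
field, and had asked for a FG example. As reported in \cite{M1}, Boutonnet
and Furter also found a FG subgroup which is not linear over a field.

The proof of Theorem A in \cite{M1} takes five sections. It uses the
amalgamated product structure of $\Aut\,K^2$ to pass from rings to fields.
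In characteristic $p$, it then develops a theory of semi-algebraic
characters of $K^*$, and applies it to automorphisms of unbounded degree.
The sequels \cite{M2,M3} use the same tools to extend (A.1) to the
automorphisms of jacobian one, an extension which is not treated here.

Our proof needs none of these tools. It involves only the homotheties and
the quadratic maps
\[
u_a(x,y)=(x,\,y+ax^2),\qquad v_a(x,y)=(x+ay^2,\,y).
\]
Set $w_a=u_av_a$. The key observation is that all the quotients
$w_aw_b^{-1}$, for $a\neq b$, are conjugate to $w_1$. If $K$ is infinite,
a rank argument shows that $w_1$ is then unipotent in every
representation, over any ring. In characteristic $p$ this forces the image
of $w_1$ to have finite order, whereas $w_1$ has infinite order.

The other two theorems produce linear groups. Following \cite{M1}, call
$g\in\GL(2,K)$ {\it $K$-reducible} if its eigenvalues belong to $K$, and
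{\it quasi-unipotent} if they are roots of unity.

\begin{MainB}
Whatever the field $K$, the group $\Aut_1\,K^2$ embeds in $\GL(2,K(t))$.
\end{MainB}

\begin{MainC}
The group $\Aut_S\,K^2$ is linear over $K(t)$ in each of the following
cases:

(C.1) the $K$-reducible elements of $S$ are unipotent;

(C.2) $S$ is FG and its $K$-reducible elements are quasi-unipotent.
\end{MainC}

The representation we use for them is Mathieu's. The simplification is
that the automorphisms and the matrices both act on $K[t]^2$, where a
single Ping-Pong lemma applies to both. This removes the need for the
lemmas of \cite{M1} on amalgamated and semi-direct products. As in
\cite{M1}, one deduces

\begin{CorD}
If $K$ is a finite field of characteristic $p$, then $\Aut\,K^2$ is linear
over $\F_p(t)$. So is every FG subgroup of $\Aut\,\overline{\F}_p^{\,2}$.
\end{CorD}

Section 1 contains the Ping-Pong lemma. Theorem A.2 is proved in Section 2
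and Theorem A.1 in Section 3. Sections 4, 5 and 6 deal with Theorem B,
Theorem C and Corollary D. Apart from textbook algebra, the only result
quoted without proof is the generation of $\Aut\,K^2$ by affine and
elementary maps, and Theorem A does not depend on it.

Several ideas are borrowed. The Ping-Pong on leading coefficients is the
one applied to matrices in \cite{M1}, and the growth of degrees along
reduced words of automorphisms is classical, see \cite{FM}. Over a field,
Lemma \ref{square} is essentially due to Wehrfritz \cite{W}, see also
\cite{DS}; its relevance to plane automorphisms appears in \cite{M3}. The
rank argument of Lemma \ref{rank} is modelled on the polynomial method for
equiangular lines and two-distance sets \cite{Ko,LRS}. To our knowledge,
its application to the present problem is new. Lemma \ref{neat} is the
congruence argument behind Selberg's lemma \cite{Se}.

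\section{Shears}

This section provides the degree argument on which all our freeness
statements rest.

\sub{1.1}{The Ping-Pong lemma}
Set $V=K[t]^2$. The group $\GL(2,K[t])$ acts linearly on $V$, and
$\Aut\,K^2$ acts on $V$ by substitution. A nonzero $z\in V$ is a
polynomial in $t$ with coefficients in $K^2$, so it has a degree and a
leading coefficient.

A {\it frame} of a line $\delta\in\P^1_K$ is a pair $(e,\ell)$, where the
vector $e$ spans $\delta$ and $\ell$ is a linear form on $K^2$ with kernel
$\delta$. We extend $\ell$ to a $K[t]$-linear form on $V$. A {\it shear
along $\delta$} is a map
\[
V\to V,\qquad z\mapsto z+\varphi(\ell(z))\,e,
\]
where $(e,\ell)$ is a frame of $\delta$ and $\varphi:K[t]\to K[t]$ is any
map such that $\deg\varphi(q)>\deg q$ for all nonconstant $q$.

\begin{lemma}\label{ping}
Let $s_1,\dots,s_m$ be shears along lines $\delta_1,\dots,\delta_m$, where
$m\geq1$ and $\delta_i\neq\delta_{i+1}$ for $i<m$. Then
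$s_m\cdots s_1\neq\id$.
\end{lemma}

\begin{proof}
Let $s$ be a shear along $\delta$, and let $z\in V$ be nonconstant with
leading coefficient outside $\delta$. Then $\deg\ell(z)=\deg z$. Hence
$\deg s(z)>\deg z$, and the leading coefficient of $s(z)$ spans $\delta$.
So if we start from $z=tz_1$ with $z_1\in K^2\setminus\delta_1$, and apply
$s_1,\dots,s_m$ in turn, the degree increases at each step.
\end{proof}

\sub{1.2}{The quadratic shears}
Let $u_a$ and $v_a$ be as in the introduction. For $c\in K^*$, let $h_c$
be the homothety of ratio $c^{-1}$. These maps lie in $\Aut_0\,K^2$ and
satisfy
\begin{equation}\label{rel}
u_au_b=u_{a+b},\quad v_av_b=v_{a+b},\quad
h_cu_ah_c^{-1}=u_{ca},\quad h_cv_ah_c^{-1}=v_{ca}.
\end{equation}
For $a\neq0$, the maps $u_a$ and $v_a$ act on $V$ as shears along the two
coordinate axes. Thus Lemma \ref{ping} shows that $u_1v_1$ has infinite
order. If $\ch K=0$, it also shows that $u_1^N$ and $v_1^N$ generate a
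free group of rank two, for every $N\geq1$.

\section{A nonlinear FG subgroup in characteristic zero}

Here we prove Theorem A.2. We use the standard fact that if
$\mathfrak n\subset\Mat(n,R)$ is a nonunital subring with
$\mathfrak n^m=0$, then $1+\mathfrak n$ is a nilpotent group, the
subgroups $1+\mathfrak n^k$ forming a central series.

\sub{2.1}{Matrices conjugate to their squares}

\begin{lemma}\label{square}
Let $R$ be a ring, and let $h,u,v\in\GL(n,R)$ satisfy $huh^{-1}=u^2$ and
$hvh^{-1}=v^2$. Then $\langle u^N,v^N\rangle$ is solvable for some
$N\geq1$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is an algebraically closed field. Squaring permutes
the eigenvalues of $u$, so they are roots of unity, and likewise for $v$.
Choose $N$ such that $u^N$ and $v^N$ are unipotent. If $\ch R>0$, these
matrices have finite order, and a multiple of $N$ gives the trivial group.

If $\ch R=0$, set $X=\log u^N$ and $Y=\log v^N$, so that $hXh^{-1}=2X$ and
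$hYh^{-1}=2Y$. Any product $Z$ of $m$ factors equal to $X$ or $Y$
satisfies $hZh^{-1}=2^mZ$. Conjugation by $h$ has finitely many
eigenvalues, so all these products vanish for large $m$. Hence the
nonunital algebra $\mathfrak n$ generated by $X$ and $Y$ is nilpotent, and
$u^N,v^N$ lie in the nilpotent group $1+\mathfrak n$.

In general, we may assume that $R$ is a FG ring, hence noetherian. Its
nilradical $J$ is then nilpotent, and $R/J$ embeds in a finite product of
algebraically closed fields. Let $N$ be a common multiple of the integers
found above for these fields. The image of $\langle u^N,v^N\rangle$ in
$\GL(n,R/J)$ is solvable, and the kernel lies in the nilpotent group
$1+\Mat(n,J)$.
\end{proof}

\sub{2.2}{Proof of Theorem A.2}

\begin{MainA2}
If $\ch K=0$, the subgroup $\langle h_2,u_1,v_1\rangle$ of $\Aut_0\,K^2$
is nonlinear.
\end{MainA2}

\begin{proof}
By \eqref{rel}, conjugation by $h_2$ squares $u_1$ and $v_1$. If the group
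embedded in $\GL(n,R)$, some $\langle u_1^N,v_1^N\rangle$ would be
solvable by Lemma \ref{square}. But this group is free of rank two by
Section 1.2.
\end{proof}

\noindent{\it Remark.} Let $\sigma(x,y)=(y,2x)$. We have $h_2=\sigma^{-2}$
and $v_1=\sigma u_1^4\sigma^{-1}$. So the two-generator group
$\langle\sigma,u_1\rangle$ studied in \cite{M3} is nonlinear as well.

\section{Nonlinearity of $\Aut_0\,K^2$ in characteristic $p$}

We now prove Theorem A.1. Throughout the section $R$ is an arbitrary ring,
and $g\in\GL(n,R)$ is called {\it unipotent} if $g-1$ is nilpotent.

\sub{3.1}{A unipotence criterion}
Let $r=\binom{n^2+n}{n}$ be the number of monomials of degree at most $n$
in $n^2$ variables.

\begin{lemma}\label{rank}
Let $w,g_0,\dots,g_r\in\GL(n,R)$. If $g_ig_j^{-1}$ is conjugate to $w$
whenever $i\neq j$, then $w$ is unipotent.
\end{lemma}

\begin{proof}
Let $\chi\in R[T]$ be the characteristic polynomial of $w$. For a variable
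$n\times n$ matrix $X$, set
\[
P_j(X)=\det(T-Xg_j^{-1})-\chi(T).
\]
Each $P_j$ is a linear combination, with coefficients in $R[T]$, of the
$r$ monomials of degree at most $n$ in the entries of $X$. Therefore the
matrix $\bigl(P_j(g_i)\bigr)_{0\leq i,j\leq r}$ is the product of an
$(r+1)\times r$ matrix by an $r\times(r+1)$ matrix, and its determinant is
zero.

By hypothesis, this matrix is diagonal, and each diagonal entry equals
$(T-1)^n-\chi(T)$. Hence
\[
\bigl((T-1)^n-\chi(T)\bigr)^{r+1}=0\quad\text{in }R[T].
\]
Substitute $T=w$. As $\chi(w)=0$ by the Cayley--Hamilton theorem, we get
$(w-1)^{n(r+1)}=0$.
\end{proof}

\sub{3.2}{Unipotent matrices of finite order}

\begin{lemma}\label{finite}
Let $p$ be a prime, and let $u,v\in\GL(n,R)$ satisfy $u^p=v^p=1$. If $u$,
$v$ and $uv$ are unipotent, then $uv$ has finite order.
\end{lemma}

\begin{proof}
Set $X=u-1$. Expanding $(1+X)^p=1$ gives $pX=X^2Q(X)$ for some
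$Q\in\Z[T]$. By induction $p^kX=X^{k+1}Q(X)^k$, which is zero for large
$k$. The same holds for $v-1$. Thus the nilpotent matrix
\[
Z=uv-1=(u-1)v+(v-1)
\]
is killed by a power of $p$. It follows that the additive group generated
by $Z,Z^2,\dots$ is finite. It contains $(uv)^m-1=(1+Z)^m-1$ for all
$m\geq1$, so $uv$ has finite order.
\end{proof}

\sub{3.3}{Proof of Theorem A.1}

\begin{MainA1}
If $K$ is infinite, $\Aut_0\,K^2$ is nonlinear.
\end{MainA1}

\begin{proof}
In view of Theorem A.2, we may assume that $\ch K=p>0$. Set $w_a=u_av_a$.
By \eqref{rel}, we have
\[
u_au_b^{-1}=u_{a-b},\qquad v_av_b^{-1}=v_{a-b},\qquad
w_aw_b^{-1}=u_b\,w_{a-b}\,u_b^{-1}.
\]
If $a\neq b$, conjugation by $h_{a-b}$ sends $u_1,v_1,w_1$ to
$u_{a-b},v_{a-b},w_{a-b}$. So the three quotients above are conjugate to
$u_1$, $v_1$ and $w_1$ respectively.

Suppose that $\Aut_0\,K^2$ is a subgroup of $\GL(n,R)$. Let $a$ run over
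$r+1$ distinct elements of $K$, and apply Lemma \ref{rank} to each of the
families $(u_a)$, $(v_a)$ and $(w_a)$. We find that $u_1$, $v_1$ and
$u_1v_1$ are unipotent. Since $u_1^p=v_1^p=1$, Lemma \ref{finite} shows
that $u_1v_1$ has finite order, contrary to Section 1.2.
\end{proof}

\noindent{\it Remark.} Only $r+1$ elements of $K$ were needed. So for a
finite field $K$, an embedding of $\Aut_0\,K^2$ in $\GL(n,R)$ forces
$\Card K\leq\binom{n^2+n}{n}$.

\section{The group $\Aut_1\,K^2$ as a matrix group}

In this section we prove Theorem B in the precise form given in \cite{M1}.
For $S\subset\GL(2,K)$, let $\GL_S(2,K[t])$ be the group of all
$G\in\GL(2,K[t])$ with $G(0)\in S$. Again the index $1$ stands for the
trivial group.

\sub{4.1}{Two families of shears}
Let $(e,\ell)$ be a frame of a line $\delta$. For $f\in t^2K[t]$, define
$\tau_{e,\ell}(f)\in\Aut_1\,K^2$ and
$\theta_{e,\ell}(f)\in\GL_1(2,K[t])$ by
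\[
\tau_{e,\ell}(f):z\mapsto z+f(\ell(z))\,e,\qquad
\theta_{e,\ell}(f):z\mapsto z+\frac{f(t)}{t}\,\ell(z)\,e.
\]
Since $\ell(e)=0$, the maps $\tau_{e,\ell}$ and $\theta_{e,\ell}$ are
morphisms from the additive group $t^2K[t]$. Their images $F_\delta$ and
$E_\delta$ do not change when $e$ and $\ell$ are rescaled, so they depend
only on $\delta$. For $f\neq0$, both $\tau_{e,\ell}(f)$ and
$\theta_{e,\ell}(f)$ act on $V$ as shears along $\delta$. Finally, for
$g\in\GL(2,K)$ we have
\begin{equation}\label{equiv}
g\,\tau_{e,\ell}(f)\,g^{-1}=\tau_{ge,\ell g^{-1}}(f),\qquad
g\,\theta_{e,\ell}(f)\,g^{-1}=\theta_{ge,\ell g^{-1}}(f).
\end{equation}

\sub{4.2}{Generators}
An automorphism is {\it elementary} if it has the form
$(x,y)\mapsto(\alpha x+\gamma,\beta y+f(x))$ with $\alpha,\beta\in K^*$,
$\gamma\in K$ and $f\in K[x]$. We quote the following classical result.

\begin{JvdK}[\cite{J,vdK}]
For any field $K$, the affine and the elementary automorphisms generate
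$\Aut\,K^2$.
\end{JvdK}

\begin{lemma}\label{gen}
The groups $F_\delta$ generate $\Aut_1\,K^2$, and the groups $E_\delta$
generate $\GL_1(2,K[t])$.
\end{lemma}

\begin{proof}
Let $F$ and $E$ be the groups they generate. By \eqref{equiv}, both are
normalized by $\GL(2,K)$. Let $\delta_0$ be the line $x=0$.

Write $\phi\in\Aut_0\,K^2$ as $\phi_m\cdots\phi_1$, with each $\phi_i$
affine or elementary, and set $a_0={\bf 0}$, $a_i=\phi_i(a_{i-1})$.
Replacing $\phi_i$ by $z\mapsto\phi_i(z+a_{i-1})-a_i$, we may assume that
each $\phi_i$ fixes the origin. Then $\phi_i$ lies in
$F_{\delta_0}\cdot\GL(2,K)$. Hence $\Aut_0\,K^2=F\cdot\GL(2,K)$, and
taking differentials at the origin gives $F=\Aut_1\,K^2$.

By Euclid's algorithm, $\GL(2,K[t])$ is generated by $\GL(2,K)$ and the
lower unitriangular matrices, which lie in $E_{\delta_0}\cdot\GL(2,K)$.
Hence $\GL(2,K[t])=E\cdot\GL(2,K)$, and setting $t=0$ gives
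$E=\GL_1(2,K[t])$.
\end{proof}

\sub{4.3}{Proof of Theorem B}

\begin{MainB}
Choose one frame for each line. There is an isomorphism
\[
\psi:\Aut_1\,K^2\to\GL_1(2,K[t])
\]
which sends $\tau_{e,\ell}(f)$ to $\theta_{e,\ell}(f)$ for every chosen
frame $(e,\ell)$ and every $f\in t^2K[t]$.
\end{MainB}

\begin{proof}
Let $\Pi$ be the free product of copies of $t^2K[t]$ indexed by $\P^1_K$.
The chosen frames define morphisms $\tau:\Pi\to\Aut_1\,K^2$ and
$\theta:\Pi\to\GL_1(2,K[t])$. Both are injective by Lemma \ref{ping} and
surjective by Lemma \ref{gen}. Take $\psi=\theta\circ\tau^{-1}$.
\end{proof}

\section{Linearity of the groups $\Aut_S\,K^2$}

Theorem C.1 comes from a suitable choice of frames, and Theorem C.2 is
reduced to it. We use the fact that linearity over a given field passes
from a subgroup of finite index to the whole group, by inducing a faithful
representation.

\sub{5.1}{Proof of Theorem C.1}

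\begin{MainC1}
If the $K$-reducible elements of $S$ are unipotent, then $\Aut_S\,K^2$ is
isomorphic to $\GL_S(2,K[t])$.
\end{MainC1}

\begin{proof}
Let $S$ act on frames by $g\cdot(e,\ell)=(ge,\ell g^{-1})$. If $g\in S$
stabilizes a line $\delta$, it is $K$-reducible, hence unipotent. So it
acts trivially on $\delta$ and on $K^2/\delta$, and it fixes every frame
of $\delta$. We can therefore choose a frame for one line in each
$S$-orbit and transport it by $S$, which gives an $S$-stable choice of one
frame for each line.

By \eqref{equiv}, the corresponding isomorphism $\psi$ commutes with
conjugation by $S$. So it extends to an isomorphism from
$\Aut_S\,K^2=S\ltimes\Aut_1\,K^2$ to
$\GL_S(2,K[t])=S\ltimes\GL_1(2,K[t])$.
\end{proof}

\sub{5.2}{Congruence subgroups}

\begin{lemma}\label{neat}
Any FG subgroup $S$ of $\GL(2,K)$ has a subgroup $S'$ of finite index
whose quasi-unipotent elements are unipotent.
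\end{lemma}

\begin{proof}
We have $S\subset\GL(2,A)$ for a FG subring $A$ of $K$. Recall that the
residue fields of a FG ring at its maximal ideals are finite. Choose a
morphism from $A$ to a finite field, say of characteristic $p$. If
$\ch K=0$, choose also a second one which factors through $A[1/p]$. Then
every prime $q\neq\ch K$ has a nonzero image under one of the chosen
morphisms. Let $S'$ consist of the elements of $S$ which reduce to the
identity under each of them.

Suppose that some $g\in S'$ has an eigenvalue which is a root of unity
other than $1$. Replacing $g$ by a power, we may assume that this
eigenvalue has prime order $q$, and necessarily $q\neq\ch K$. Then
$\det(1+g+\dots+g^{q-1})=0$. But each chosen morphism sends this
determinant to $q^2$, a contradiction.
\end{proof}

\sub{5.3}{Proof of Theorem C.2}

\begin{MainC2}
If $S$ is FG and its $K$-reducible elements are quasi-unipotent, then
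$\Aut_S\,K^2$ is linear over $K(t)$.
\end{MainC2}

\begin{proof}
Theorem C.1 applies to the group $S'$ of Lemma \ref{neat}, and
$\Aut_{S'}\,K^2$ has finite index in $\Aut_S\,K^2$.
\end{proof}

\section{Finite fields}

It remains to deduce Corollary D from Theorem B.

\begin{proof}[Proof of Corollary D]
If $K$ is finite, $\Aut_1\,K^2$ has finite index in $\Aut\,K^2$. So the
latter group is linear over $K(t)$, hence over $\F_p(t)$ by restriction of
scalars. A FG subgroup of $\Aut\,\overline{\F}_p^{\,2}$ lies in
$\Aut\,K^2$, where $K$ is the finite field generated by the coefficients
of its generators and of their inverses.
\end{proof}

\begin{thebibliography}{vdK}

\bibitem[Co]{Co} Y. Cornulier, {\it Nonlinearity of some subgroups of the
planar Cremona group}, arXiv:1701.00275.

\bibitem[DS]{DS} C. Dru\c{t}u and M. Sapir, {\it Non-linear residually
finite groups}, J. Algebra 284 (2005), 174--178.

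\bibitem[FM]{FM} S. Friedland and J. Milnor, {\it Dynamical properties of
plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989),
67--99.

\bibitem[J]{J} H. W. E. Jung, {\it \"Uber ganze birationale
Transformationen der Ebene}, J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem[Ko]{Ko} T. H. Koornwinder, {\it A note on the absolute bound for
systems of lines}, Indag. Math. 38 (1976), 152--153.

\bibitem[LRS]{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, {\it On
two-distance sets in Euclidean space}, Bull. London Math. Soc. 9 (1977),
261--267.

\bibitem[M1]{M1} O. Mathieu, {\it Linearity and nonlinearity of groups of
polynomial automorphisms of $K^2$}, arXiv:2208.12751.

\bibitem[M2]{M2} O. Mathieu, {\it Linearity and nonlinearity of groups of
polynomial automorphisms}, arXiv:2212.02460.

\bibitem[M3]{M3} O. Mathieu, {\it Linearity and nonlinearity of groups of
polynomial automorphisms of the plane}, arXiv:2303.07734.

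\bibitem[Se]{Se} A. Selberg, {\it On discontinuous groups in
higher-dimensional symmetric spaces}, in Contributions to Function Theory,
Tata Institute, Bombay, 1960, 147--164.

\bibitem[vdK]{vdK} W. van der Kulk, {\it On polynomial rings in two
variables}, Nieuw Arch. Wiskunde (3) 1 (1953), 33--41.

\bibitem[W]{W} B. A. F. Wehrfritz, {\it Generalized free products of
linear groups}, Proc. London Math. Soc. (3) 27 (1973), 402--424.

\end{thebibliography}

\end{document}
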